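\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Zy}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sharp decay for Schr\"odinger flows with rough potentials]
{Sharp time-decay for scaling critical electromagnetic Schr\"odinger flows with rough potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J10, 35Q41, 35L05.}
\keywords{Schr\"odinger equation, electromagnetic potentials, decay estimates, optimal regularity}

\begin{abstract}
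Let $H(A,a)$ be a Schr\"odinger operator on $\R^n$, $n\ge3$, with scaling critical electromagnetic potential. Fanelli, Grillo and Kova\v r\'{\i}k proved that, for Lipschitz $A$ and $a$, the $L^1\to L^\infty$ dispersive estimate implies a faster decay in weighted spaces. We determine when these estimates hold. If $A$ has H\"older regularity $\alpha\in[\frac12,\frac{n-2}2]$, and $a$ is bounded and has regularity $\alpha-1$, then
$\||x|^{-\gamma}e^{-itH}|x|^{-\gamma}\|_{L^1\to L^\infty}\lesssim t^{-n/2-\gamma}$ for $\frac{n-2}2-\alpha\le\gamma\le g$, where $g$ is given by the ground level of the angular operator. This range is optimal. In particular, the dispersive estimate holds for all Lipschitz potentials with nonnegative angular operator if and only if $n\le4$.
\end{abstract}

\maketitle

\section{\bf Introduction}

We study the pointwise decay of the group $e^{-itH}$ generated by
\begin{equation}\label{eq:H}
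H=H(A,a)=\Big(-i\nabla+|x|^{-1}A\Big(\frac x{|x|}\Big)\Big)^2+|x|^{-2}a\Big(\frac x{|x|}\Big)
\end{equation}
in $L^2(\R^n)$. Here $a$ is a bounded real function on the unit sphere $\Sp=\Sp^{n-1}$, and $A$ is a bounded real vector field tangent to $\Sp$. Both potentials scale like the Laplacian, and in polar coordinates $H$ is governed by the angular operator
\[
L=(-i\nabla_{\Sp}+A)^2+a\qquad\text{in }L^2(\Sp).
\]
Let $\mu_1$ be the lowest eigenvalue of $L$. We assume $\mu_1\ge-s^2$ and set
\[
s=\frac{n-2}2,\qquad g=\sqrt{s^2+\mu_1}-s .
\]
Then $H$ is nonnegative on $C_c^\infty(\R^n\setminus\{0\})$, and we take its Friedrichs extension. The estimates in question are
\begin{equation}\label{eq:D}
\big\||x|^{-\gamma}e^{-itH}|x|^{-\gamma}\big\|_{L^1(\R^n)\to L^\infty(\R^n)}\le C\,t^{-\frac n2-\gamma},\qquad t>0 .
\end{equation}
For $\gamma=0$ this is the usual dispersive estimate.

Fanelli, Felli, Fontelos and Primo proved the dispersive estimate for $n=3$, $A=0$ and constant $a\ge0$ in \cite{FFFP1}, and for Lipschitz potentials in the plane in \cite{FFFP2}. Grillo and Kova\v r\'{\i}k \cite{GK} found that the Aharonov--Bohm flow decays faster in weighted spaces. The general form of this effect is \cite[Theorem 1.1]{FGK}, by Fanelli, Grillo and Kova\v r\'{\i}k: if $A$ and $a$ are Lipschitz, $\mu_1\ge0$, and \eqref{eq:D} holds with $\gamma=0$, then it holds with $\gamma=g$. Whether the hypothesis is satisfied in general was left open there.

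The later results in dimension $n\ge3$ that we know of concern smooth potentials.
\begin{itemize}
\item Taira \cite{Ta} treated $A=0$ and constant $a$ in every dimension.
\item Jia and Zhang \cite{JZ1} proved, for $A,a\in C^\infty$, a dispersive estimate localized away from antipodal directions, and deduced Strichartz estimates. They point out that they do not pursue the sharp regularity.
\item In \cite{JZ2} the same authors obtained the full dispersive estimate for $A=0$, $a\in C^\infty$ and $\mu_1\ge0$. They also explain how their method extends to smooth magnetic potentials, and announce further work on the case $\mu_1<0$.
\end{itemize}
Smoothness cannot simply be dropped. For compactly supported electric potentials on $\R^n$, Goldberg and Visan \cite{GV} showed that the dispersive estimate may fail in $C^\alpha$ when $\alpha<\frac{n-3}2$. Erdo\u gan and Green \cite{EG} showed that $C^{(n-3)/2}$ suffices for $n=5,7$.

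Our purpose is to find, in every dimension, the exact relation between the regularity of the potentials in \eqref{eq:H} and the exponents allowed in \eqref{eq:D}. For $\alpha>0$ let $\Zy^\alpha=B^\alpha_{\infty,\infty}(\Sp)$ be the H\"older--Zygmund space. It equals $C^\alpha$ if $\alpha$ is not an integer, and it contains $W^{\alpha,\infty}$ if $\alpha$ is an integer.

\begin{theorem}\label{thm-main}
Let $n\ge3$ and $\frac12\le\alpha\le\frac{n-2}2$. Let $A\in\Zy^\alpha$ and $a\in L^\infty$, and if $\alpha>1$ let also $a\in\Zy^{\alpha-1}$. Assume $\mu_1\ge-s^2$. Then, for $t>0$ and $z=|x||y|/(2t)$,
\begin{equation}\label{eq:kernel}
|e^{-itH}(x,y)|\le C\,t^{-\frac n2}\begin{cases}z^{g},&z\le1,\\ z^{\frac{n-2}2-\alpha},&z\ge1,\end{cases}
\end{equation}
where $C$ depends only on $n$, $\alpha$ and the norms of $A$ and $a$. In particular \eqref{eq:D} holds whenever
\begin{equation}\label{eq:range}
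\frac{n-2}2-\alpha\le\gamma\le g .
\end{equation}
\end{theorem}

The upper bound in \eqref{eq:range} is always necessary, as one sees by restricting formula \eqref{eq:rep} below to the ground state of $L$. The lower bound is optimal as well.

\begin{theorem}\label{thm-counter}
Let $n\ge3$, $0<\alpha<\frac{n-2}2$ and $g_0\ge0$. There exist $A\in C^\alpha$ and $a\in C^\infty$, with $g=g_0$, such that $|x|^{-\gamma}e^{-itH}|x|^{-\gamma}$ is unbounded from $L^1$ to $L^\infty$ for all $t>0$ and all $0\le\gamma<\frac{n-2}2-\alpha$. If $\alpha\ge1$, there is also such an example with $A=0$ and $a\in C^{\alpha-1}$.
\end{theorem}

The choice $\alpha=\frac{n-2}2$ gives the threshold for the dispersive estimate, with the endpoint included.

\begin{corollary}[Critical regularity]
Let $n\ge3$, $A\in\Zy^{(n-2)/2}$ and $\mu_1\ge0$. Let $a\in L^\infty$ if $n\le4$, and $a\in\Zy^{(n-4)/2}$ if $n\ge5$. Then \eqref{eq:D} holds for all $0\le\gamma\le g$. Neither H\"older exponent can be lowered.
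\end{corollary}

The choices $\alpha=\min\{1,s\}$ and, for $A=0$, $\alpha=\min\{2,s\}$ settle the class considered in \cite{FGK}.

\begin{corollary}[Lipschitz potentials]
Let $n\ge3$ and $g_0\ge0$.
\begin{itemize}
\item[(i)] The dispersive estimate holds for all $A,a\in W^{1,\infty}$ with $\mu_1\ge0$ if and only if $n\le4$.
\item[(ii)] Estimate \eqref{eq:D} with $\gamma=g$ holds for all $A,a\in W^{1,\infty}$ with $g=g_0$ if and only if $g_0\ge\frac{n-4}2$.
\end{itemize}
If one restricts to $A=0$, the two conditions become $n\le6$ and $g_0\ge\frac{n-6}2$.
\end{corollary}

\begin{remark}
Thus the hypothesis of \cite[Theorem 1.1]{FGK} is superfluous for $n=3,4$, while for $n\ge5$ both the hypothesis and the conclusion of that theorem can fail. We do not know whether \eqref{eq:kernel} remains true for $0<\alpha<\frac12$.
\end{remark}

\begin{remark}
As in \cite{JZ1}, we express the kernel through the wave group of $L$ at times up to $\pi$. We do not construct a parametrix. Instead we compare the wave kernel, at each distance from the light cone, with the one obtained by truncating the potentials at a frequency adapted to that distance. The truncated kernel is analytic in time, and hence negligible at high frequency. The difference is controlled by energy estimates in a thin tube around a geodesic.

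Several ingredients are borrowed. The argument for small $z$ is that of \cite{FGK}. Measuring wave kernels in $L^1_t$ follows Beceanu and Goldberg \cite{BG}, and truncating rough coefficients in frequency follows Smith \cite{Sm}. Lemma \ref{lem:KS} is a variant of Klainerman's vector field method \cite{Kl}, and Lemma \ref{lem:an} uses the known device of complexifying the parameter of a symmetry, see \cite{An}. The potentials of Section \ref{sec:counter} are spherical analogues of those in \cite{GV}.
\end{remark}

\section{\bf Proof of Theorem \ref{thm-main}}

Implicit constants depend only on $n$, $\alpha$ and the norms of $A$ and $a$. The letter $N$ denotes an arbitrarily large number, on which they may also depend.

\subsection{The representation formula}
Let $P=(L+s^2)^{1/2}$ and $F_z(\nu)=e^{-i\pi\nu/2}J_\nu(z)$. Separation of variables and Weber's integral give
\begin{equation}\label{eq:rep}
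e^{-itH}(x,y)=\frac{e^{i(|x|^2+|y|^2)/4t}}{i(2t)^{n/2}}\;z^{-s}F_z(P)\Big(\frac x{|x|},\frac y{|y|}\Big),
\end{equation}
see \cite{FFFP1} and \cite[Proposition 2.1]{JZ1}. The derivation uses only the eigenfunction expansion of $L$, so it applies to bounded $A$ and $a$. We must prove
\begin{equation}\label{eq:goal}
\|F_z(P)\|_{L^1\to L^\infty}\lesssim z^{s+g}\quad(z\le64),\qquad
\|F_z(P)\|_{L^1\to L^\infty}\lesssim z^{2s-\alpha}\quad(z\ge64).
\end{equation}
From now on $x,y,w$ are points of $\Sp$, $d$ is the geodesic distance, and $\nabla,\Delta$ act on $\Sp$. Note that $\dim\Sp=2s+1$.

We may assume that $A$ and $a$ are smooth and that $P>0$. Indeed, mollify $A$ and $a$ by averaging over rotations, and add a small constant to $a$. The norms stay bounded, and the operators converge in the norm resolvent sense. So $\mu_1$ converges, $F_z(P)$ converges strongly, and \eqref{eq:goal} passes to the limit. We may also assume $\dv A=0$, because the map $A\mapsto A-\nabla\Delta^{-1}\dv A$ is bounded on $\Zy^\alpha$ and conjugates $P$ by a function of modulus one. Then
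\[
P^2=-\Delta+s^2+W,\qquad W=-2iA\cdot\nabla+V,\qquad V=|A|^2+a .
\]

By the diamagnetic inequality, $e^{-P^2/R^2}(x,x)\lesssim R^{2s+1}$ for $R\ge1$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{eq:weyl}
\|f(P)\|_{L^1\to L^\infty}\lesssim\sum_{R=1,2,4,\dots}R^{2s+1}\sup\big\{|f(\nu)|:\ \nu\in\operatorname{spec}P,\ R\le1+\nu<2R\big\}.
\end{equation}
Since $|J_\nu(z)|\le(z/2)^\nu/\Gamma(\nu+1)$ and $P\ge s+g$, the first bound in \eqref{eq:goal} follows. For the second we shall use Schl\"afli's formula \cite[\S6.22]{Wa}: for $\nu>0$,
\begin{equation}\label{eq:schl}
F_z(\nu)=\frac1\pi\int_0^\pi e^{-iz\cos t}\cos(\nu t)\,dt-\frac{\sin\pi\nu}\pi\int_0^\infty e^{iz\cosh u-\nu u}\,du .
\end{equation}

\subsection{Wave kernels inside the light cone}
On $\R\times\Sp$ put $\Box=\partial_t^2-\Delta+s^2$ and $\partial=(\partial_t,\nabla)$. A solution is called retarded if it vanishes for $t<0$.

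\begin{lemma}\label{lem:KS}
Let $R\ge1$. Let $\mathcal W$ be a first order differential operator on $\R\times\Sp$ with complex coefficients, whose derivatives of each order $l\ge0$ are bounded by $C_lR^l$. Let $U$ be the retarded solution of $(\Box+\mathcal W)U=\delta_{(0,y)}$. Suppose that
\begin{equation}\label{eq:region}
r=d(x,y),\qquad 0<\eta=t-r\le\tfrac32(\pi-r),\qquad\rho=\eta+\sin r .
\end{equation}
Then $U$ is smooth near $(t,x)$, and
\[
|U(t,x)|+\eta|\partial U(t,x)|\le CR^{N_0}(\eta\rho)^{-s}.
\]
Here $N_0$ depends only on $n$, and $C$ on $n$ and the $C_l$.
\end{lemma}

\begin{proof}
\emph{Energy bounds.} Write the equation as a system for $(U,\partial_tU)$. For $l\in\mathbb Z$, use the norm $\|(1-R^{-2}\Delta)^l\cdot\|_{H^1\times L^2}$. In this norm the free group is bounded, and $\mathcal W$ is a perturbation bounded uniformly in $R$. By Gronwall's lemma and real interpolation, for times in $[0,2\pi]$ the propagator has norm $O(R^C)$ on $B^{1/2-s}_{2,\infty}\times B^{-1/2-s}_{2,\infty}$. This space contains $(0,\delta_y)$.

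Take Cartesian coordinates with $x_0=x\cdot y$. Let $Z$ range over the rotation fields fixing $y$ and the fields
\begin{equation}\label{eq:fields}
\begin{gathered}
x_0\sin t\,\partial_t-\cos t\,\nabla x_0,\qquad (1-x_0\cos t)\partial_t-\sin t\,\nabla x_0,\\
x_j\cos t\,\partial_t+\sin t\,\nabla x_j,\qquad x_j\sin t\,\partial_t+(x_0-\cos t)\nabla x_j-x_j\nabla x_0\qquad(j\ge1).
\end{gathered}
\end{equation}
These are conformal Killing fields of $-dt^2+dx^2$ which vanish at $(0,y)$. Hence $[\Box,Z]$ is a smooth multiple of $\Box$ plus a first order operator, and $Z\delta_{(0,y)}$ is a multiple of $\delta_{(0,y)}$. By induction, for any product $Z^\beta$ of these fields,
\[
(\Box+\mathcal W)Z^\beta U=c_\beta\,\delta_{(0,y)}+\sum_{|\beta'|<|\beta|}\mathcal W_{\beta\beta'}Z^{\beta'}U .
\]
The operators $\mathcal W_{\beta\beta'}$ have first order, and each derivative of their coefficients is bounded by a power of $R$. Duhamel's formula gives
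\begin{equation}\label{eq:besov}
\sup_{t\le2\pi}\|Z^\beta U(t)\|_{B^{1/2-s}_{2,\infty}}\lesssim R^{C_\beta}.
\end{equation}

\emph{Rescaled coordinates.} Write $x=(\cos r,e\sin r)$ with $e\in\Sp^{n-2}$, and put $u=t-r$, $v=t+r$. The first two fields in \eqref{eq:fields} are
\[
\sin u\,\partial_u+\sin v\,\partial_v,\qquad(1-\cos u)\partial_u+(1-\cos v)\partial_v .
\]
Multiplying the last two by $e_j$ and summing over $j$ gives the same expressions with the sign of $\partial_u$ reversed. So $\sin(u/2)\partial_u$, $\sin(v/2)\partial_v$ and the derivatives in $e$ are combinations of the $Z$'s with coefficients smooth in $(u,v,e)$. On the axis $r=0$ the fields \eqref{eq:fields} are $\sin t$ and $1-\cos t$ times the coordinate fields. Thus the $Z$'s span the tangent space wherever $r<t<2\pi-r$.

If $\eta\le r$ at the given point, then $\sin(u/2)\sim\eta$ and $\sin(v/2)\sim\sin r\sim\rho$. In this case we use the coordinates $(u/\eta,v/\rho,e)$. If $\eta>r$, then $\eta\sim\rho\sim t$, and we use normal coordinates divided by $\eta$. In both cases we work in a box of small fixed size around the point.

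In that box the coordinate fields are combinations of the $Z$'s with coefficients bounded in $C^\infty$, uniformly in the point. In the first case we have just seen this. In the second case it follows by compactness when $t$ stays away from $0$. As $t\to0$, the first and third rescaled fields in \eqref{eq:fields} converge to $t\partial_t+\sum x_j\partial_j$ and $x_j\partial_t+t\partial_j$, which are independent inside the flat light cone.

\emph{Sobolev embedding.} Fix an even integer $l>s$. Consider a test function in the box, bounded in $C^l$ and integrated against the rescaled measure. In the original variables it becomes $\eta^{-1}\rho^{-2s-1}\phi$, where $|\nabla^i\phi|\lesssim\eta^{-i}$ for $i\le l$. The function $\phi$ lives on a time interval of length $O(\rho)$, and $\phi(t)$ is supported in a shell of width $O(\eta)$ and radius $O(\rho)$.

The Littlewood--Paley piece of $\phi(t)$ at frequency $K$ has $L^1$ norm $O(\eta\rho^{2s})$ and $L^\infty$ norm $O(K\eta)$. Using the derivative bounds when $K\eta\ge1$, we see that its $L^2$ norm is
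\[
\lesssim\eta^{1/2}\rho^s\min\{(K\eta)^{1/2},(K\eta)^{-l}\}.
\]
Therefore $\|\phi(t)\|_{B^{s-1/2}_{2,1}}\lesssim\eta^{1-s}\rho^s$. By \eqref{eq:besov}, each rescaled derivative of $U$ is a distribution of order $l$ in the box, with norm $O(R^{C}(\eta\rho)^{-s})$. Sobolev's embedding now bounds $U$ and its rescaled derivatives pointwise.
\end{proof}

The next lemma describes the region through which a wave from $y$ can reach $x$.

\begin{lemma}\label{lem:geo}
Let $\delta=d(x,y)\in(0,\pi)$, $r_x=d(w,x)$ and $r_y=d(w,y)$. Suppose that $r_y\le r_x$ and
\begin{equation}\label{eq:ell}
r_x+r_y\le\min\{\delta+3\eta,\ \pi+\tfrac12(\pi-\delta)\}.
\end{equation}
Let $\sigma_x$ and $\sigma_y$ be the angles of the triangle $xyw$ at $x$ and $y$. Then
\[
\sin r_x\gtrsim r_y+\sin\delta,\qquad
\sigma_y^2\lesssim\frac{\eta\,(r_y+\sin\delta)}{r_y\sin\delta},\qquad
\sigma_x^2\lesssim\frac{\eta\,r_y}{(r_y+\sin\delta)\sin\delta}.
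\]
\end{lemma}

\begin{proof}
We have $r_x\ge\max\{r_y,\delta/2\}$. Also $\pi-r_x$ is at least $r_y-\frac12(\pi-\delta)$ and at least $\pi-\delta-r_y$. So $\pi-r_x\ge\max\{r_y/3,(\pi-\delta)/4\}$, and the first bound follows. By the law of cosines,
\begin{align*}
\sin\delta\sin r_y\,(1-\cos\sigma_y)&=\int_{|\delta-r_y|}^{r_x}\sin u\,du\le3\eta\,(r_y+\sin\delta),\\
\sin\delta\sin r_x\,(1-\cos\sigma_x)&=\int_{|\delta-r_x|}^{r_y}\sin u\,du\le3\eta\,r_y .
\end{align*}
Since $r_y\le3\pi/4$, this gives the other two bounds.
\end{proof}

We now truncate the potentials. For $j\ge1$ let $A_j$ be a smooth spectral truncation of $A$ at frequency $2^j$, taken with respect to the Hodge Laplacian. It is real and divergence free, and its components are polynomials of degree $O(2^j)$, see \cite{IT}. If $\alpha>1$, then $V\in\Zy^{\alpha-1}$ and we let $V_j$ be the corresponding truncation of $V$. If $\alpha\le1$ we put $V_j=0$. With $A_0=0$ and $V_0=0$, we have
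\begin{equation}\label{eq:LP}
\|\nabla^l(A_j-A_{j-1})\|_\infty\lesssim2^{j(l-\alpha)},\qquad\|\nabla^l(V_j-V_{j-1})\|_\infty\lesssim2^{j(l+1-\alpha)}.
\end{equation}
Let $W_j=-2iA_j\cdot\nabla+V_j$, and let $E_j(t,x,y)$ be the retarded fundamental solution of $\Box+W_j$. The operators $W_j$ and $E_j(t)$ are symmetric.

\begin{lemma}\label{lem:an}
Assume \eqref{eq:region}. Let $(\eta/\rho)^{1/2}\lesssim\eps\le1$ and $\Lambda\ge2^j$. Then $\partial E_j(\cdot,x,y)$ extends holomorphically to the disc
\begin{equation}\label{eq:disc}
|\zeta-t|\le c\,\eta\min\Big\{1,\frac{\log(2\Lambda)}{\Lambda\eps}\Big\},
\end{equation}
and is bounded there by $C(\Lambda/\eps)^{N_0}\eta^{-1}(\eta\rho)^{-s}$. The constants $c,C>0$ do not depend on $j$, $\Lambda$, $\eps$ or the point.
\end{lemma}

\begin{proof}
\emph{A family of conformal maps.} Choose coordinates such that $x=(\cos\frac r2,\sin\frac r2,0,\dots,0)$ and $y=(\cos\frac r2,-\sin\frac r2,0,\dots,0)$. The map $X(t',w)=(\cos t',\sin t',w)$ sends $\R\times\Sp$ into the null cone of the form $|w|^2-\xi_0^2-\xi_1^2$ on $\R^2\times\R^n$. A real linear map close to the identity which preserves this cone induces a conformal diffeomorphism of $\R\times\Sp$.

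Put $q(\zeta)=\cos r-\cos\zeta$. Let $D_\zeta$ be the linear map which multiplies $w_0\pm\xi_0$, $w_1\pm\xi_1$ and the remaining $w_i$ respectively by
\begin{equation}\label{eq:factors}
\frac{\cos\frac r2\pm\cos\frac\zeta2}{\cos\frac r2\pm\cos\frac t2},\qquad
\frac{\sin\frac r2\pm\sin\frac\zeta2}{\sin\frac r2\pm\sin\frac t2},\qquad
\Big(\frac{q(\zeta)}{q(t)}\Big)^{1/2}.
\end{equation}
It multiplies the quadratic form by $q(\zeta)/q(t)$. It sends $X(\frac t2,x)$ to $X(\frac\zeta2,x)$, and $X(-\frac t2,y)$ to $X(-\frac\zeta2,y)$. Let $G_\zeta=T_{\zeta/2}D_\zeta T_{-t/2}$, where $T_b$ rotates $\xi$ by the angle $b$. For real $\zeta$ near $t$, the induced diffeomorphism $\Phi_\zeta$ fixes $(0,y)$ and sends $(t,x)$ to $(\zeta,x)$.

Let now $\zeta$ be complex, with $h=|\zeta-t|\le c\eta$. Write the numerators and denominators in \eqref{eq:factors} as products of sines and cosines, and use $\cos\frac{t+r}4\gtrsim\rho$ and $\sin\frac{t+r}4\gtrsim\rho$. The two factors with a plus sign are then seen to be $1+O(h/\rho)$, and the others $1+O(h/\eta)$. So $\|G_\zeta-I\|\lesssim c$. Moreover, with
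\[
\Gamma(t')=\big(\cos(t'-\tfrac t2),\sin(t'-\tfrac t2),0,\dots,0\big),
\]
we obtain
\begin{equation}\label{eq:disp}
|G_\zeta X(t',w)-X(t',w)|\lesssim\frac h\rho+\frac h\eta|w-\Gamma(t')|\lesssim\frac{h\eps}\eta
\qquad\text{if }|w-\Gamma(t')|\lesssim\eps .
\end{equation}

\emph{Localization.} The causal diamond $\mathcal D=\{(t',w):r_y\le t'\le t-r_x\}$ lies in a tube $|w-\Gamma(t')|\lesssim\eps$. This is trivial if $\eta\ge\sin r$. Otherwise, suppose by symmetry that $r_y\le r_x$. By Lemma \ref{lem:geo}, $w$ lies within $r_y\sigma_y\lesssim(\eta/\sin r)^{1/2}$ of $\Gamma(r_y+\eta/2)$, and we have $0\le t'-r_y\le\eta$. Fix a cutoff $\chi$, equal to $1$ near $\mathcal D$ and supported in such a tube, whose derivatives of order $l$ are $O(\eps^{-l})$.

For real $\zeta$ we have $E_j(\cdot,\cdot,y)\circ\Phi_\zeta=c_\zeta U_\zeta$, where $U_\zeta$ is the retarded solution of
\[
(\Box+\mathcal W_\zeta)U_\zeta=\delta_{(0,y)},\qquad\mathcal W_\zeta=\mathcal R_0+\sum_i(b_i\circ\Phi_\zeta)\,\mathcal R_i .
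\]
Here the $b_i$ are the coefficients of $W_j$, and the $\mathcal R_i$ are first order operators. The constant $c_\zeta$, the coefficients of the $\mathcal R_i$, and $\Phi_\zeta$ itself are given by analytic functions of $(G_\zeta,t',w)$ which depend only on $n$. They therefore extend holomorphically to $|\zeta-t|\le c\eta$, with bounded derivatives. By finite speed of propagation, replacing $\mathcal W_\zeta$ by $\chi\mathcal W_\zeta$ does not change $U_\zeta$ near $(t,x)$.

\emph{Complex $\zeta$.} Let $\zeta$ satisfy \eqref{eq:disc}. By \eqref{eq:disp}, on the support of $\chi$ the polynomials $b_i$ are evaluated at points of the complexified sphere at distance $h'\lesssim c\log(2\Lambda)/\Lambda$ from $\Sp$. Every such point lies on a complexified great circle. So Bernstein's lemma for trigonometric polynomials bounds a polynomial of degree $O(K)$ there by $e^{CKh'}$ times its supremum on $\Sp$. For $1\le K\le\Lambda$ this factor is at most $(2K)^{C'c}$.

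Apply this to the dyadic pieces in \eqref{eq:LP} and to their derivatives. If $c$ is small, the factor is absorbed by $K^{-\alpha}$, or by $K^{1-\alpha}$ in the case of $V_j$ with $\alpha>1$. Hence $\chi\mathcal W_\zeta$ satisfies the hypothesis of Lemma \ref{lem:KS} with $R=\Lambda/\eps$. The corresponding retarded solution is holomorphic in $\zeta$ as a distribution. By the bounds in the proof of that lemma, it is also holomorphic as a $C^1$ function near $(t,x)$. The chain rule expresses $\partial E_j(\zeta,x,y)$ through $c_\zeta$, $d\Phi_\zeta$ and $\partial U_\zeta(t,x)$, and the lemma follows.
\end{proof}

\subsection{Energy estimates}
Fix $\lambda\ge64$, and let $2^J\le\lambda<2^{J+1}$. We keep $W_j$ for $j<J$, and \emph{redefine} $W_J=W$, so that $E_J(t)=P^{-1}\sin(tP)$ for $t>0$. Put $\lambda_*=\lambda^{\min\{1,\alpha\}}$. For $j\le i\le J$,
\begin{equation}\label{eq:diff}
W_i-W_j=b\cdot\nabla+b_0,\qquad\|b\|_\infty+\lambda_*^{-1}\|b_0\|_\infty\lesssim2^{-\alpha j}.
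\end{equation}
Let $\varphi_y\ge0$ be a standard smooth bump function of integral one, radial about $y$ and supported in the ball of radius $\kappa/\lambda$. The constant $\kappa\le1$ will be fixed at the end. Put
\[
u_j^y(t)=E_j(t)\varphi_y .
\]
This function vanishes where $t<d(w,y)-1/\lambda$. A \emph{sector of aperture $\sigma$} at $y$ is the set of points whose direction, seen from $y$, lies in a given cap of radius $O(\sigma)$.

\begin{lemma}\label{lem:en}
For $t\le2\pi$ and $0\le j\le i\le J$,
\begin{equation}\label{eq:en}
\|\partial u^y_j(t)\|_2\lesssim\lambda^{s+\frac12},\qquad\|\partial u^y_i(t)-\partial u^y_j(t)\|_2\lesssim2^{-\alpha j}\lambda^{s+\frac12}.
\end{equation}
If $\Sigma$ is a sector at $y$ of aperture $\sigma$, where $\lambda^{-1}\lesssim\sigma\le1$, then
\begin{equation}\label{eq:sector}
\|\partial u^y_j(t)\|_{L^2(\Sigma)}\lesssim\lambda^{s+\frac12}\sigma^\alpha\min\{j+1,\log(2/\sigma)\}.
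\end{equation}
\end{lemma}

\begin{proof}
Since $\dv A_j=0$, the operators $W_j$ are uniformly bounded both from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$. So the energy inequality holds uniformly in $H^1\times L^2$ and in $L^2\times H^{-1}$. Since $\min\{1,\alpha\}<s+\frac12$, we have $\|\varphi_y\|_2+\lambda_*\|\varphi_y\|_{H^{-1}}\lesssim\lambda^{s+1/2}$.

Let $\Omega^\beta$ be a product of rotation fields fixing $y$. These fields annihilate $\varphi_y$, and their commutators with $W_j$ have the same form as $W_j$. By \eqref{eq:LP} and induction on $|\beta|$,
\[
\|\partial\Omega^\beta u^y_j\|_2+\lambda_*\|\Omega^\beta u^y_j\|_2\lesssim2^{j|\beta|}\lambda^{s+\frac12},\qquad j<J .
\]
For $j=J$ the same bound holds with $\beta=0$. Next put $v_j=u^y_j-u^y_{j-1}$ and $v_0=u_0^y$. For $j\ge1$ we have $(\Box+W_j)v_j=-(W_j-W_{j-1})u^y_{j-1}$. The same induction, with \eqref{eq:LP} and \eqref{eq:diff}, gives
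\[
\|\partial\Omega^\beta v_j\|_2\lesssim2^{j(|\beta|-\alpha)}\lambda^{s+\frac12},
\]
again with $\beta=0$ only if $j=J$. This proves \eqref{eq:en}.

The sphere of directions has dimension $2s$. Sobolev's inequality on it, at scale $2^{-j}$, gives
\[
\|\partial v_j\|_{L^2(\Sigma)}\lesssim2^{-\alpha j}\min\{1,2^j\sigma\}^s\lambda^{s+\frac12}.
\]
For $j=J$ this is immediate, since $2^J\sigma\gtrsim1$. Summing over the indices and using $\alpha\le s$, we get \eqref{eq:sector}.
\end{proof}

Fix $x$ and $y$, let $\delta=d(x,y)$, and put
\[
Y_j(t)=\langle\partial_tu_j^y(t),\varphi_x\rangle,\qquad Y_{-1}=0,\qquad Y(t)=\langle\cos(tP)\varphi_y,\varphi_x\rangle=Y_J(|t|).
\]
By Duhamel's formula and the symmetry of $E_i(t)$, for $i\ge j\ge0$,
\begin{equation}\label{eq:duh}
Y_i(t)-Y_j(t)=-\int_0^t\big\langle(W_i-W_j)u_j^y(t'),\ \partial_tu_i^x(t-t')\big\rangle\,dt' .
\end{equation}

\begin{lemma}\label{lem:crude}
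For $0<t\le2\pi$ and $0\le j\le J$,
\begin{equation}\label{eq:crudej}
|Y_j(t)-Y_{j-1}(t)|\lesssim(j+1)^22^{-\alpha j}\,\lambda^{2s+1}\,\frac{(1+\lambda(t-\delta)_+)^{1+\alpha}}{(1+\lambda\sin\delta)^{\alpha}} .
\end{equation}
Moreover $Y(t)=0$ for $|t|<\delta-2/\lambda$, and for all $t\in\R$,
\begin{equation}\label{eq:crude}
|Y(t)|\lesssim\lambda^{2s+1}\,\frac{(1+\lambda(|t|-\delta)_+)^{1+\alpha}}{(1+\lambda\sin\delta)^{\alpha}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\lambda^{-1}+(t-\delta)_+$. If $\eta\ge\frac1{10}\sin\delta$, then \eqref{eq:crudej} follows from \eqref{eq:en}. So assume $\eta<\frac1{10}\sin\delta$. For $j=0$ apply \eqref{eq:sector}, noting that $\varphi_x$ is supported in a sector at $y$ of aperture $(\lambda\sin\delta)^{-1}$.

For $j\ge1$ use \eqref{eq:duh}. At a fixed $t'$ the integrand is supported in the set $\mathcal S$ where $r_y\le t'+1/\lambda$ and $r_x\le t-t'+1/\lambda$. On $\mathcal S$ condition \eqref{eq:ell} holds, and both $|r_y-t'|$ and $|r_x-(t-t')|$ are at most $\eta$. In particular $|u^y_{j-1}(t')|\le\int_{t'-2\eta}^{t'}|\partial_tu^y_{j-1}|$ on $\mathcal S$. By \eqref{eq:diff}, for any $\mathcal S'\subset\mathcal S$,
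\[
\|(W_j-W_{j-1})u^y_{j-1}(t')\|_{L^2(\mathcal S')}\lesssim2^{-\alpha j}\lambda\eta\,\sup_{t''\le t'}\|\partial u^y_{j-1}(t'')\|_{L^2(\mathcal S')}.
\]
Take for $\mathcal S'$ the part where $r_y\le r_x$; the other part is symmetric. On it $r_y+\eta\sim p:=t'+\eta$. By Lemma \ref{lem:geo}, $\mathcal S'$ lies in a sector at $y$ and in a sector at $x$, whose squared apertures are respectively
\[
\frac{\eta\,(p+\sin\delta)}{p\sin\delta},\qquad\frac{\eta\,p}{(p+\sin\delta)\sin\delta}.
\]
Both apertures are $\gtrsim1/\lambda$, and their product is $\eta/\sin\delta$. Applying \eqref{eq:sector} to both factors gives \eqref{eq:crudej}.

Summing over $j$ gives \eqref{eq:crude} for $|t|\le2\pi$. For larger $|t|$ use $\|\cos(tP)\|\le1$. The statement on the support is finite speed of propagation.
\end{proof}

\subsection{Estimates integrated in time}
We work with a fixed finite family of real functions $\psi$ such that $\widehat\psi\in C_c^\infty(\R\setminus\{0\})$, and we write $\psi_\lambda(t)=\lambda\psi(\lambda t)$. A \emph{filter of length $\ell\gtrsim1/\lambda$} is a function $k$ supported in $[-\ell,\ell]$ such that, for one of these $\psi$ and all $N$,
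\[
\int|k-\psi_\lambda|(1+\lambda|t|)^N\,dt\lesssim(\lambda\ell)^{-N}.
\]
Restricting a filter to $[-\ell',\ell']$ gives a filter of length $\ell'$, and changes it by $O((\lambda\ell')^{-N})$ in $L^1$.

Let $M$ and $\theta_0\ge M$ be large constants. Given $\theta_0/\lambda\le\eta\le\rho\lesssim1$, put
\[
\theta=\lambda\eta,\qquad\omega=(\eta/\rho)^{1/2},\qquad\eps=\max\{\omega,\theta^{-9}\},\qquad\Lambda=\frac\theta{M\eps}.
\]
Let $j(\eta,\rho)$ be the largest $j<J$ with $2^j\le\Lambda$. Since $1\le\Lambda\lesssim\lambda$, we have $2^{j(\eta,\rho)}\sim\Lambda$.

\begin{lemma}\label{lem:neg}
One can fix $M$ and $\theta_0$ so that the following holds. Let $r=d(w,y)$, and suppose that
\[
t-r\le\tfrac54(\pi-r),\qquad t-r\sim\eta,\qquad\eta+\sin r\sim\rho .
\]
Let $k$ be a filter of length $\ell$, where $\eta\lesssim\ell\le(t-r)/20$. Then
\[
|k*\partial u_i^y(t,w)|\lesssim\theta^{-10s-1}\lambda^{s+1}\rho^{-s}\qquad\text{for all }i\le j(\eta,\rho).
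\]
\end{lemma}

\begin{proof}
If $\theta_0$ is large, Lemma \ref{lem:an} applies to every source point in the support of $\varphi_y$ and every time in $[t-\ell,t+\ell]$. So $\partial u_i^y(\cdot,w)$ is holomorphic in the $\varrho$-neighbourhood of this interval, and bounded there by $\mathcal M$, where
\[
\lambda\varrho=c\min\{\theta,M\log(2\theta/M)\},\qquad\mathcal M\lesssim\theta^{19N_0}\lambda^{s+1}\rho^{-s}.
\]
The constant $c$ does not depend on $M$. Replace $k$ by the restriction of $\psi_\lambda$ to $[-\ell,\ell]$, and split $\psi=\psi^++\psi^-$ according to the sign of the frequency. These are entire functions with $|\psi^\pm(u\pm iv)|\lesssim e^{-c'v}(1+|u|)^{-N}$ for $v\ge0$. Move the segment of integration to the other three sides of a rectangle of height $\varrho/2$, upwards for $\psi^+$ and downwards for $\psi^-$. This gives the bound $\mathcal M(e^{-c'\lambda\varrho/2}+\theta^{-N})$, which suffices if $M$ is large.
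\end{proof}

\begin{lemma}\label{lem:m}
Let $\theta_0/\lambda\le\eta\le\pi$ and $0\le i\le J$, and let $k$ be a filter of length $\eta/100$. With $r=d(w,y)$, put
\[
m^y(w)=\int_{t-r\le\min\{3\eta,\frac54(\pi-r)\}}|k*\partial u_i^y(t,w)|\,dt .
\]
\begin{itemize}
\item[(i)] If $\eta\lesssim R\lesssim1$, then $\|m^y\|_{L^2(r\le R)}\lesssim\lambda^sR^{1/2}$.
\item[(ii)] If $\Sigma'$ lies in a sector at $y$ of aperture $\sigma\le1$, and $\eta\lesssim\sigma^2\sin r$ on $\Sigma'$, then $\|m^y\|_{L^2(\Sigma')}\lesssim\lambda^s\sigma^{\alpha-1/10}$.
\end{itemize}
\end{lemma}

\begin{proof}
Split the region of integration into the pieces $\eta'\le|t-r|\le2\eta'$, where $\eta'$ is dyadic and $\theta_0/\lambda\le\eta'\lesssim\eta$. Include $|t-r|\le\theta_0/\lambda$ in the lowest piece. Put $\theta'=\lambda\eta'$, $\rho'=\eta'+|\sin t|$ and $\omega'=(\eta'/\rho')^{1/2}$. We claim that, at each fixed $t$, the $L^2_w$ norm of $k*\partial u_i^y(t)$ on such a piece is
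\begin{equation}\label{eq:piece}
\lesssim\lambda^{s+\frac12}\big(\theta'^{-10\alpha}+(\omega'/\theta')^\alpha\big).
\end{equation}

For the lowest piece this follows from \eqref{eq:en}. Where $t-r\le-\eta'$, only the tail of $k$ contributes, and \eqref{eq:en} gives $\lambda^{s+1/2}\theta'^{-N}$. Where $t-r\ge\eta'$, first restrict $k$ to a length $\sim\eta'$ not exceeding $\eta'/20$. Then replace $i$ by $\min\{i,j(\eta',\rho')\}$. By \eqref{eq:en}, both errors are bounded by \eqref{eq:piece}. What remains is covered by Lemma \ref{lem:neg}. Since the piece has measure $O(\eta'\rho'^{2s})$, its contribution is $O(\lambda^{s+1/2}\theta'^{-10s})$. This proves the claim.

By Cauchy--Schwarz in $t$, the contribution of the piece to $\|m^y\|_{L^2}$ is at most $C\eta'^{1/2}$ times the $L^2_t$ norm of \eqref{eq:piece}. Since $\alpha\ge\frac12$, we have $\theta'^{1/2}(\omega'/\theta')^\alpha\le\omega'^\alpha$.

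In (i) only $|t|\lesssim R$ occurs, and $\int_{|t|\lesssim R}\omega'^{2\alpha}dt\le\int_{|t|\lesssim R}\omega'\,dt\lesssim(\eta'R)^{1/2}$. The sum over $\eta'$ is therefore $\lesssim\lambda^s(R^{1/2}+(\eta R)^{1/4})\lesssim\lambda^sR^{1/2}$.

In (ii) we have $\omega'\lesssim\sigma(\eta'/\eta)^{1/2}$, and we may also use \eqref{eq:sector} in place of \eqref{eq:piece}. Hence
\[
\lambda^{-s}\|m^y\|_{L^2(\Sigma')}\lesssim\sum_{\eta'}\sigma^\alpha\Big(\frac{\eta'}\eta\Big)^{\alpha/2}
+\sum_{\eta'}\theta'^{1/2}\min\Big\{\theta'^{-10\alpha},\sigma^\alpha\log\frac2\sigma\Big\}
\lesssim\sigma^{\alpha-\frac1{20}}\log\frac2\sigma ,
\]
where the second sum is split at $\theta'=\sigma^{-1/10}$.
\end{proof}

We can now prove the main estimate for the wave group.

\begin{proposition}\label{prop:win}
Let $\theta_0/\lambda\le\eta\le\pi-\delta$, $\rho=\eta+\sin\delta$ and $I=[\delta+\eta,\delta+2\eta]\cap[0,\pi]$. Then
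\[
\int_I|\psi_\lambda*Y|\,dt\lesssim\lambda^{2s}(\lambda\rho)^{-\alpha}\begin{cases}\theta^{-1}+\omega^{1/10},&\eta\le\delta,\\ \theta^{-1}+\eta,&\eta>\delta .\end{cases}
\]
\end{proposition}

\begin{proof}
Write $\psi=\psi^1*\psi^2$ and $\psi^2=(\psi^3)'$, where the $\psi^i$ are of the same type as $\psi$. Let $k_1$ and $k_3$ be smooth truncations of $\psi^1_\lambda$ and $\psi^3_\lambda$ to length $\eta/100$, and put $k_2=\lambda^{-1}k_3'$. Then $k_1$, $k_2$, $k_3$ and $k=k_1*k_2$ are filters.

Since $\lambda\rho\le\theta(1+\lambda\sin\delta)$, estimate \eqref{eq:crude} shows that replacing $\psi_\lambda$ by $k$ costs $\lambda^{2s}(\lambda\rho)^{-\alpha}\theta^{-N}$. Let $j=j(\eta,\rho)$. By Lemma \ref{lem:neg},
\[
\int_I|k*Y_j|\,dt\lesssim\lambda^{2s}(\lambda\rho)^{-s}\theta^{-1}.
\]
It remains to estimate $\mathcal Q=\int_I|k*(Y_J-Y_j)|\,dt$.

If $\omega\le\theta^{-9}$, then $\rho\sim\sin\delta$ and $2^j\sim\theta^{10}$. Summing \eqref{eq:crudej} over the indices above $j$ gives
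\[
\mathcal Q\lesssim\lambda^{2s}(\lambda\rho)^{-\alpha}\theta^{2-9\alpha}\log^2\theta ,
\]
which is enough.

Suppose that $\omega>\theta^{-9}$. Then $2^{-\alpha j}\sim(\omega/\theta)^\alpha=(\lambda\rho)^{-\alpha}\omega^{-\alpha}$. By \eqref{eq:duh} and \eqref{eq:diff},
\[
k*(Y_J-Y_j)=-\int_\Sp\big(k_1*\overline{\partial_tu_J^x}\big)*\big(b\cdot(k_2*\nabla u_j^y)+\lambda^{-1}b_0\,k_3*\partial_tu_j^y\big)\,dw ,
\]
where all convolutions are in time. Let $t_1$ and $t_2$ be the times in the two factors. On their supports $t_1\ge r_x-\eta/10$ and $t_2\ge r_y-\eta/10$, while $t_1+t_2\le\min\{\delta+2\eta,\pi\}$. Hence $w$ lies in the set $\mathcal E$ defined by \eqref{eq:ell}, and $t_1-r_x\le3\eta$. Also
\[
t_1-\pi\le\tfrac1{10}(\pi-\delta)-r_y\le\tfrac14(\pi-\delta-r_y)\le\tfrac14(\pi-r_x),
\]
so that $t_1-r_x\le\frac54(\pi-r_x)$. The same holds for $t_2-r_y$. Therefore
\[
\mathcal Q\lesssim(\lambda\rho)^{-\alpha}\omega^{-\alpha}\int_{\mathcal E}m^xm^y\,dw ,
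\]
where $m^x$ is a function as in Lemma \ref{lem:m}, and $m^y$ is a sum of two such functions.

If $\eta>\delta$, then $\omega\sim1$, and $r_x,r_y\le4\eta$ on $\mathcal E$. By Lemma \ref{lem:m}(i) the last integral is $O(\lambda^{2s}\eta)$.

If $\eta\le\delta$, then $\rho\sim\sin\delta$. By symmetry it suffices to consider the half of $\mathcal E$ where $r_y\le r_x$. There Lemma \ref{lem:geo} gives $\sigma_x\lesssim\omega$ and $\eta\lesssim\omega^2\sin r_x$. So $m^x$ has $L^2$ norm $O(\lambda^s\omega^{\alpha-1/10})$ on this set, by Lemma \ref{lem:m}(ii). On the part where $r_y\le\omega$, the norm of $m^y$ is $O(\lambda^s\omega^{1/2})$ by Lemma \ref{lem:m}(i). On the part where $r_y\ge\omega$ we have $\sigma_y^2\lesssim\omega$ and $\eta\lesssim\omega\sin r_y$. There Lemma \ref{lem:m}(ii), with $\sigma=\omega^{1/2}$, gives $O(\lambda^s\omega^{1/5})$. Hence the integral is $O(\lambda^{2s}\omega^{\alpha+1/10})$.
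\end{proof}

\subsection{End of the proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
Let $z\ge64$, and let $\tau_0$ be the power of $2$ in $[2z^{-1/2},4z^{-1/2})$. Fix an even function $\beta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. For dyadic $\tau$ with $\tau_0<\tau\le2$, put
\[
h_\tau(t)=\Big(\beta\Big(\frac{\sin t}\tau\Big)-\beta\Big(\frac{2\sin t}\tau\Big)\Big)e^{-iz\cos t},\qquad
F^\tau(\nu)=\frac1\pi\int_0^\pi h_\tau(t)\cos(\nu t)\,dt .
\]
Write $F_z=F^0+\sum_\tau F^\tau$.

\emph{Step 1: the term $F^0$.} By \eqref{eq:schl},
\[
F^0(\nu)=\frac1{2\pi}\int\chi_0\,e^{i\Psi}\,dt,\qquad\Psi(t)=\nu t-z\cos t .
\]
The contour runs from $-\pi+i\infty$ to $-\pi$, then to $\pi$, then to $\pi+i\infty$. The function $\chi_0$ equals $\beta(\tau_0^{-1}\sin t)$ on the real segment and $1$ on the rays. We have $|e^{i\Psi}|\le1$ on the contour.

For $\nu\le2z\tau_0$, the size of the support on the segment and van der Corput's lemma on the rays give $|F^0(\nu)|\lesssim z^{-1/2}$. For $\nu\ge2z\tau_0$, on the support of $\chi_0$ we have $|\Psi'|\gtrsim\nu+z|\sin t|$ and $|\Psi^{(l)}|\lesssim z^{1/2}|\Psi'|$ for $l\ge2$. Each integration by parts gains a factor $z^{1/2}/|\Psi'|$. The corners contribute nothing, because the integrand is holomorphic near them. Hence $|F^0(\nu)|\lesssim z^{-1/2}(1+z^{-1/2}\nu)^{-N}$, and \eqref{eq:weyl} gives $\|F^0(P)\|_{L^1\to L^\infty}\lesssim z^s$.

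\emph{Step 2: frequency localization.} Fix $\tau$ and put $\lambda=4z\tau$, so that $\lambda\ge64$ and $\lambda\tau\ge64$. In $(0,\pi)$ the function $h_\tau$ is supported in $I_\tau=\{\tau/4\le\sin t\le\tau\}$. Choose $\psi$ with $\widehat\psi$ even and equal to $1$ on $[\frac1{32},\frac12]$. By nonstationary phase,
\[
|(1-\widehat\psi(\nu/\lambda))F^\tau(\nu)|\lesssim\tau\,(\tau(\lambda+\nu))^{-N}.
\]
By \eqref{eq:weyl} the corresponding operator has norm $O(z^s(z\tau^2)^{-1})$, and these norms sum to $O(z^s)$.

It remains to bound the kernels of $T_\tau=\widehat\psi(P/\lambda)F^\tau(P)$. Put $f(u)=\min\{u,u^{-1/2}\}$ and
\[
\mathfrak w_\tau(x,y)=f\big(\tau^{-1}\sin d(x,y)\big)+\tau^{1/2}+(\lambda\tau)^{-1}.
\]
We have $\sum_\tau\mathfrak w_\tau(x,y)\lesssim1$ uniformly in $x$ and $y$. So \eqref{eq:goal} will follow from
\begin{equation}\label{eq:T}
|T_\tau(x,y)|\lesssim z^{2s-\alpha}\,\mathfrak w_\tau(x,y).
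\end{equation}

\emph{Step 3: the averaged bound.} We have $\langle T_\tau\varphi_y,\varphi_x\rangle=\frac1\pi\int_0^\pi h_\tau\,(\psi_\lambda*Y)\,dt$. We claim that
\begin{equation}\label{eq:avg}
\int_{I_\tau}|\psi_\lambda*Y|\,dt\lesssim\lambda^{2s}(\lambda\tau)^{-\alpha}\,\mathfrak w_\tau(x,y)\lesssim z^{2s-\alpha}\,\mathfrak w_\tau(x,y).
\end{equation}
The second inequality holds because $\alpha\le s$. For $0\le t\le\delta+\theta_0/\lambda$, Lemma \ref{lem:crude} gives
\[
|\psi_\lambda*Y(t)|\lesssim\lambda^{2s+1}(1+\lambda\sin\delta)^{-\alpha}(1+\lambda|t-\delta|)^{-N}.
\]
Either $\tau/8\le\sin\delta\le2\tau$, in which case $\mathfrak w_\tau\gtrsim1$, or $|t-\delta|\ge\tau/8$ on $I_\tau$. In both cases these times satisfy \eqref{eq:avg}.

Cover the other times by the intervals of Proposition \ref{prop:win}, with $\eta=2^l\theta_0/\lambda$ and $l\ge0$. If such an interval meets $I_\tau$, then $\rho\gtrsim\tau$. Those with $\eta\le\delta$ have $\rho\sim\sin\delta$. After division by $\lambda^{2s}(\lambda\tau)^{-\alpha}$ they contribute $O((\tau/\sin\delta)^\alpha)$, which is $O(f(\tau^{-1}\sin\delta))$ because $\sin\delta\gtrsim\tau$. Those with $\eta>\delta$ have $\rho\sim\eta$, and contribute
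\[
\sum_{\tau\lesssim\eta\le\pi}\Big(\frac\tau\eta\Big)^\alpha\Big(\frac1{\lambda\eta}+\eta\Big)\lesssim(\lambda\tau)^{-1}+\tau^{1/2}.
\]
This proves \eqref{eq:avg}.

\emph{Step 4: removing the averages.} Let $\tilde\beta\in C_c^\infty(\R)$ be even and equal to $1$ on the support of $\widehat\psi$. The kernel $B$ of $\tilde\beta(P/\lambda)$ satisfies
\begin{equation}\label{eq:B}
|B(x,x')|+\lambda^{-1}|\nabla_xB(x,x')|\lesssim\lambda^{2s+1}(1+\lambda d(x,x'))^{-N}.
\end{equation}
To see this, write $\tilde\beta(P/\lambda)$ as an integral of $\cos(tP)$. Discard the times $|t|<d(x,x')$ by finite speed of propagation, as in \cite{CGT}, and apply \eqref{eq:weyl}. This bounds $B$, and in the same way $\lambda^{-2}P^2B$. Since $W$ has bounded coefficients, the interior gradient estimate on balls of radius $1/\lambda$ then bounds $\nabla_xB$.

The function $f$ is $1$-Lipschitz, so
\[
\mathfrak w_\tau(x',y')\le\mathfrak w_\tau(x,y)\big(1+\lambda d(x,x')+\lambda d(y,y')\big).
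\]
Let $S=\sup|T_\tau|/\mathfrak w_\tau$, which is finite by \eqref{eq:weyl}. From $T_\tau=BT_\tau=T_\tau B$ and \eqref{eq:B} we get $|\nabla_xT_\tau|+|\nabla_yT_\tau|\lesssim\lambda S\,\mathfrak w_\tau$. Thus
\[
|T_\tau(x,y)-\langle T_\tau\varphi_y,\varphi_x\rangle|\le C\kappa S\,\mathfrak w_\tau(x,y),
\]
with $C$ independent of $\kappa$. Fix $\kappa$ with $C\kappa\le\frac12$. Then \eqref{eq:avg} gives $S\lesssim z^{2s-\alpha}$, which is \eqref{eq:T}.

This proves \eqref{eq:goal}, and hence \eqref{eq:kernel}. Under \eqref{eq:range} the right side of \eqref{eq:kernel} is at most $Ct^{-n/2}z^\gamma$, and \eqref{eq:D} follows.
\end{proof}

\section{\bf The counterexamples}\label{sec:counter}

We first localize the problem. For $\chi\in C_c^\infty(0,\pi)$ put
\[
Q_z=\int_0^\pi\chi(t)e^{-iz\cos t}\cos(tP)\,dt .
\]

\begin{lemma}\label{lem:loc}
Let $A$ and $a$ be bounded, $P>0$ and $0\le\gamma\le s$. Suppose that $|x|^{-\gamma}e^{-itH}|x|^{-\gamma}$ is bounded from $L^1$ to $L^\infty$ for some $t>0$. Then
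\[
\|Q_z\|_{L^1\to L^\infty}\le C\,C_\chi\,z^{s+\gamma}\qquad(z\ge1),
\]
where $C$ is independent of $\chi$ and $z$, and $C_\chi$ depends only on $\chi$ and $n$.
\end{lemma}

\begin{proof}
Put $F_{-z}=\overline{F_z}$, so that \eqref{eq:schl} holds for all real $z$. By \eqref{eq:rep}, $\|F_z(P)\|_{L^1\to L^\infty}\le C|z|^{s+\gamma}$. Let $k$ be the Schwartz function for which $\int k(z')e^{iz'\xi}dz'$ equals $\chi(\arccos\xi)$ if $|\xi|<1$, and vanishes otherwise. By \eqref{eq:schl},
\[
Q_z=\pi\int k(z')F_{z-z'}(P)\,dz'.
\]
So we may take $C_\chi=\pi\int|k(z')|(1+|z'|)^{2s}dz'$.
\end{proof}

\begin{lemma}\label{lem:cap}
Let $B\subset\Sp$ be an open cap and $b>0$. There exist $\chi\in C_c^\infty(0,\pi)$ and $c>0$ with the following property. For every large $z$ there is a field $\tilde A\in C_c^\infty(B)$, with $\|\tilde A\|_{C^l}\le C_lz^{l-b}$ for all $l\ge0$, such that
\[
\|Q_z\|_{L^1\to L^\infty}\ge c\,z^{2s-b}
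\]
whenever $(A,a)$ is bounded and equals $(\tilde A,0)$ on $B$. Likewise there is a function $\tilde a\in C_c^\infty(B)$, with the same bounds, such that $\|Q_z\|_{L^1\to L^\infty}\ge cz^{2s-1-b}$ whenever $(A,a)=(0,\tilde a)$ on $B$.
\end{lemma}

\begin{proof}
Let $x,y,w_0$ be the vertices of an equilateral triangle of small side $\varrho$, such that the ball of radius $5\varrho$ about $y$ lies in $B$. Choose $\chi\in C_c^\infty(\varrho,3\varrho)$ with $\chi(2\varrho)=1$, and put $h=\chi e^{-iz\cos t}$. Let $\ell=r_x+r_y$, and let $\phi\ge0$ be a bump function with small support near $w_0$. There both $\nabla r_y+\nabla r_x$ and $\nabla r_y-\nabla r_x$ are nonzero. Set
\[
A_z=\phi\cos(z\cos\ell)\,(\nabla r_y-\nabla r_x),\qquad a_z=\phi\cos(z\cos\ell).
\]
Since $\nabla r_y-\nabla r_x$ is orthogonal to $\nabla\ell$, we have $\dv A_z=O(1)$.

Let $\varphi_x$ and $\varphi_y$ be nonnegative bumps of integral one at scale $z^{-2}$. Let $q(\kappa)=\langle Q_z\varphi_y,\varphi_x\rangle$ be computed for the potentials $(\kappa A_z,0)$, respectively $(0,\kappa a_z)$. By finite speed of propagation, $q(\kappa)$ does not change if the potentials are modified outside $B$. Defining $\cos(tP)$ through the wave equation, we extend $q$ holomorphically to $|\kappa|\le1$. The coefficients are uniformly bounded there, so the energy inequality gives $|q(\kappa)|\lesssim z^{2(n-1)}$.

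We compute $q'(0)$. For $0<t<\pi$ the free kernel is
\[
E_0(t,r)=c_n\,\chi_+^{-s}(\cos r-\cos t),\qquad c_n\ne0,
\]
where $r$ is the distance between the two points and $\chi_+^{p}(u)=u_+^p/\Gamma(p+1)$; see \cite[Ch.~8, \S4]{Tay}. For $r$ near $\varrho$ this is $\chi_+^{-s}(t-r)$ times a smooth nonvanishing function. Put
\[
\Theta(r_1,r_2)=\iint h'(t_1+t_2)E_0(t_1,r_1)E_0(t_2,r_2)\,dt_1\,dt_2 .
\]
The phase $\cos t$ has no critical point on the support of $\chi$, and the Fourier transform of $\chi_+^{-s}$ is homogeneous of degree $s-1$. The endpoint expansion of oscillatory integrals, applied in each variable, gives
\[
\Theta=z^{2s-1}e^{-iz\cos(r_1+r_2)}\,p_z(r_1,r_2).
\]
Here $p_z\to p$ in $C^1$ near $(\varrho,\varrho)$ as $z\to\infty$, and $p(\varrho,\varrho)\ne0$.

By Duhamel's formula, $q'(0)$ is the average over the supports of $\varphi_x$ and $\varphi_y$ of
\[
-i\int A_z\cdot\big(\nabla r_y\,\partial_2\Theta-\nabla r_x\,\partial_1\Theta\big)\,dw,\qquad\text{respectively}\qquad\int a_z\,\Theta\,dw ,
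\]
with $\Theta=\Theta(r_x,r_y)$. The averaging changes the phase of $\Theta$ only by $O(1/z)$. Now
\[
\cos(z\cos\ell)\,e^{-iz\cos\ell}=\tfrac12+\tfrac12e^{-2iz\cos\ell},
\]
and the second term contributes $o(1)$ because $\nabla\ell\ne0$. In the two cases we obtain
\[
z^{-2s}q'(0)\to\frac12\int\phi\,|\nabla r_y-\nabla r_x|^2\,p\sin\ell\,dw,\qquad z^{1-2s}q'(0)\to\frac12\int\phi\,p\,dw .
\]
Both limits are nonzero if the support of $\phi$ is small.

On $[-z^{-b},z^{-b}]$ the function $q$ differs from its Taylor polynomial of degree $l$ by $O(z^{2(n-1)-b(l+1)})$. Fix $l$ so large that this error is negligible compared with $z^{-b}|q'(0)|$. Bernstein's inequality for polynomials then gives a real $\kappa$ with $|\kappa|\le z^{-b}$ and $|q(\kappa)|\gtrsim z^{-b}|q'(0)|$. Take $\tilde A=\kappa A_z$, respectively $\tilde a=\kappa a_z$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-counter}]
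Choose a cap $B$ whose first Dirichlet eigenvalue exceeds $g_0(g_0+2s)+1$, and disjoint caps $B_j\subset B$, $j\ge1$. Apply Lemma \ref{lem:cap} in $B_j$ with $b=\alpha+1/j$, and call the resulting cutoff $\chi_j$. If $z_j\ge1$ is large enough, we obtain a field $\tilde A_j$ such that
\begin{equation}\label{eq:blow}
\|\tilde A_j\|_{C^\alpha}\le2^{-j},\qquad\|Q_{z_j}\|_{L^1\to L^\infty}\ge j\,C_{\chi_j}\,z_j^{2s-\alpha-2/j}.
\end{equation}
The second inequality, in which $Q_{z_j}$ is built from $\chi_j$, holds regardless of the potentials outside $B_j$. If $\alpha\ge1$, the choice $b=\alpha-1+1/j$ gives instead $\tilde a_j$ with $\|\tilde a_j\|_{C^{\alpha-1}}\le2^{-j}$ and the same lower bound.

Let $a_0\ge0$ be smooth and vanish exactly on $\overline B$. Consider
\[
(A,a)=\Big(\sum_j\tilde A_j,\ \varkappa a_0\Big),\qquad\text{respectively}\qquad(A,a)=\Big(0,\ \sum_j\tilde a_j+\varkappa a_0\Big).
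\]
The eigenvalue $\mu_1$ is continuous in $\varkappa\in\R$, and it tends to $-\infty$ as $\varkappa\to-\infty$. By the diamagnetic inequality, $\mu_1(A,a)\ge\mu_1(0,\varkappa a_0)-1$. As $\varkappa\to+\infty$, $\mu_1(0,\varkappa a_0)$ tends to the Dirichlet eigenvalue of $B$. So for some $\varkappa$ we have $\mu_1=g_0(g_0+2s)$, that is, $g=g_0$.

Suppose that the weighted operator is bounded for some $t>0$ and some $0\le\gamma<s-\alpha$. Then Lemma \ref{lem:loc} and \eqref{eq:blow} give $j\,z_j^{\,s-\alpha-\gamma-2/j}\le C$ for all $j$. This is false for large $j$.
\end{proof}

\end{document}
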